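\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\Ae}{{\mathcal A}}
\newcommand{\Be}{{\mathcal B}}
\newcommand{\Ce}{{\mathcal C}}
\newcommand{\Ie}{{\mathcal I}}
\newcommand{\Je}{{\mathcal J}}
\newcommand{\Me}{{\mathcal M}}
\newcommand{\Te}{{\mathcal T}}
\newcommand{\We}{{\mathcal W}}
\newcommand{\Aut}{{\rm Aut}}

\title{The Weierstrass points of all orders\\
satisfy only the canonical relations.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all linear relations among the Weierstrass points of all
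orders on the generic trigonal curve of genus $g\geq3$, and hence on the
generic curve. In every such genus we obtain curves over $\Q$ whose
Weierstrass subgroup has maximal rank. We also show that on a dense
Zariski open set of moduli the rank is at most two below the maximum,
and that two is optimal.
\end{abstract}

The Weierstrass points of order $q$ of a complex curve $C$ are the
ramification points of the system $|qK_C|$. Their weighted sum is
linearly equivalent to a multiple of $K_C$, and one may ask whether they
satisfy any other relation. Let $\Lambda_m(C)$ be the subgroup of the
Jacobian generated by the differences of Weierstrass points of order at
most $m$. Girard, Kohel and Ritzenthaler~\cite{GKR} proved that
$\Lambda_1(C)\cong\Z^{g^3-g-1}$ for the generic curve of genus $g\geq3$,
and deduced that there are curves over $\Q$ with this property when
$g\leq13$. Their proof rests on the monodromy theorem of Eisenbud and
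Harris~\cite{EH87}, which concerns order one and the whole of $\Me_g$.

We treat all orders at once, and we do so on a much smaller family, the
closure $\Te_g\subset\Me_g$ of the locus of triple covers of $\PP^1$.
Write $\We_q$ for the set of Weierstrass points of order $q$, and put
$$
n_1=g^3-g,\qquad n_q=g(g-1)^2(2q-1)^2\quad(q\geq2).
$$
There is one exception: the flexes of a plane quartic are Weierstrass
points of order two, so for $g=3$ we remove them from $\We_2$ and put
$n_2=84$. Let $r_m=\sum_{q\leq m}(n_q-1)$.

\begin{thm}\label{Main}
Let $g\geq3$, and let $C$ be the geometric generic curve of an
irreducible closed subvariety $Z\subset\Me_g$ containing $\Te_g$. The
sets $\We_q$, $q\geq1$, are pairwise disjoint, and $|\We_q|=n_q$. A
divisor of degree zero supported on their union is principal if and only
if its coefficients are constant on each $\We_q$. In particular
$\Lambda_m(C)\cong\Z^{r_m}$ for every $m$.
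\end{thm}

The theorem of~\cite{GKR} is the case $Z=\Me_g$, $m=1$.
Theorem~\ref{Main} covers the generic curve of every gonality $k\geq3$;
for $k=2$ the group $\Lambda_1$ is finite. Combining it with results on
unlikely intersections due to Gao~\cite{Gao}, Ge~\cite{Ge} and Barroero,
Capuano, Ge and Tropeano~\cite{BCGT}, we pass from the generic curve to
\emph{every} curve of an open set. Let $\tau(C)$ be the transcendence
degree over $\Q$ of the field of moduli of $C$.

\begin{thm}\label{Open}
Let $Z$ be as above, defined over $\Qb$ and of dimension $d$, and let
$m\geq1$. There is a dense Zariski open set $U\subset Z$ such that
$$
{\rm rank}\,\Lambda_m(C)\ \geq\
r_m-\Big\lfloor\frac{d-\tau(C)}{g}\Big\rfloor
\qquad\mbox{for all } C\in U(\C).
$$
For each $\tau\in\{0,\dots,d\}$, the curves with $\tau(C)=\tau$ for
which equality holds are dense in $U(\C)$ for the complex topology.
\end{thm}

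Thus the Weierstrass subgroup has rank at least $g^3-g-3$ throughout a
dense open subset of $\Me_g$, and no larger bound holds on any such
subset. Finally, the restriction on the genus for curves over $\Q$
disappears.

\begin{cor}\label{Rational}
For every $g\geq3$ and $m\geq1$, the curves over $\Q$ with
$\Lambda_m\cong\Z^{r_m}$ include a Zariski dense subset of $\Te_g$.
There is a non-isotrivial pencil of curves of genus $g$ over $\Q$, all
but finitely many of whose complex members have this property.
\end{cor}

We first recall the definitions and describe the Wronskian near a node.
A relation must vanish in the component group of every nodal
degeneration. For suitable triple covers this forces its coefficients to
have a mean value property, and so to be constant on the points near the
node. We then show that every other Weierstrass point can be brought
into the singular point. The results above are deduced in the last
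section.

\section{Weierstrass points of order $q$.}

On a curve of genus $g\geq2$, the dimension $N=N_q(g)$ of $H^0(qK)$ is
$g$ if $q=1$, and $(2q-1)(g-1)$ otherwise. The Wronskian of a basis
defines a divisor
$$
W_q\sim\big(qN+N(N-1)/2\big)K,
$$
of degree $g^3-g$ if $q=1$, and $gN^2$ otherwise. A point $P$ lies in
its support if and only if $h^0(qK-NP)>0$. In a family of integral
Gorenstein curves, $W_q$ is a Cartier divisor, finite and flat over the
base (see~\cite{WL}).

The \emph{weight} of a linear series at a smooth point is the order of
its Wronskian there. If the series consists of a $k$-dimensional space
of sections of a bundle of degree $e$, with vanishing orders
$i_0<\dots<i_{k-1}$, the weight is
\begin{equation}\label{weight}
\sum_j(i_j-j)\ \leq\ k(e-k+1).
\end{equation}
Until the last section we fix $g\geq3$ and $q$, and we write
$$
h=g-1,\qquad N=N_q(g),\qquad M=N_q(h)=N+1-2q.
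$$

\section{Specialisation to a node.}\label{sec_node}

The position of Weierstrass points near a general node is known in
various forms (see Diaz~\cite{Diaz} and Amini~\cite{Amini}). We also
need to know how it changes when the node becomes special.

Consider a family of integral Gorenstein curves over a smooth analytic
germ $\Sigma$. Suppose that it has equation $xy=t$ near a node of the
central fibre, where $t$ is a coordinate on $\Sigma$. Let $X$ be the
normalisation of the central fibre at this node. Let $P,Q\in X$ be the
points above it, with local coordinates $x,y$, and put $L=q(K_X+P+Q)$.
The sections of $\omega^q$ vanishing at the node form the space
$H^0(L-P-Q)$, of dimension $N-1$.

Put $e_i=x^i$ and $e_{-i}=y^i$ for $i\geq0$. We trivialise $\omega$ by
$dx/x$ and expand a basis of sections of $\omega^q$ in the $e_i$, with
coefficients in ${\mathcal O}_\Sigma$. The derivation
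$x\partial_x-y\partial_y$ multiplies $e_i$ by $i$. By the Cauchy--Binet
formula the Wronskian is
$$
F=\sum_{I\subset\Z,\ |I|=N}\gamma_I\,m_I,\qquad m_I=\prod_{i\in I}e_i,
$$
where $\gamma_I$ is the $I$-th minor of the matrix of coefficients,
multiplied by a nonzero Vandermonde determinant. For $0\leq b\leq N-1$
we always write $a=N-1-b$, and we denote by $\theta_b$ and $m_b$ the
coefficient and the monomial of $I_b=\{-b,\dots,a\}$. Then
\begin{equation}\label{theta}
\theta_b(0)=0\iff h^0\big(L-(a+1)P-(b+1)Q\big)>0 .
\end{equation}
For $b=q-1$ this says that $P$ is a Weierstrass point of order $q$ of
$X$, and for $b=N-q$ that $Q$ is one. Computing the orders of $F$ on the
two branches, we find that the multiplicity of $W_q$ at the node is
\begin{equation}\label{mult}
N(N-1)+{\rm wt}(P)+{\rm wt}(Q),
\end{equation}
the weights being those of $|L-P-Q|$.

Give $x$ the weight $\rho$ and $y$ the weight $1-\rho$. If
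$b/N<\rho<(b+1)/N$, the $N$ lightest $e_i$ are those with $i\in I_b$, so
$m_b$ is lighter than every other $m_I$. If $\rho=b/N$, the lightest
monomials are $m_{b-1}$ and $m_b=m_{b-1}t^b/x^N$.

We call the node \emph{ordinary} (for the order $q$) if no
$\theta_b(0)$ vanishes. In that case the Weierstrass points tending to
the node are $N(N-1)$ points of weight one. They form $N-1$
\emph{rings}, the $b$-th ring being given asymptotically by
$x^N=-\theta_bt^b/\theta_{b-1}$, for $1\leq b\leq N-1$.

Let $\widetilde\Sigma\to\Sigma$ be a finite normal Galois cover of
germs, with group $\Gamma$, over which the Weierstrass points of order
at most $q$ are sections. By an \emph{arc} we mean an analytic arc
through the origin of $\Sigma$, not contained in $t=0$, together with a
lift to $\widetilde\Sigma$ after a ramified base change. Let $v$ be its
valuation. For a section $w$ we put $\rho(w)=v(x(w))/v(t)$ if $w$ passes
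through the node, and $\rho(w)=0$ otherwise.

\begin{lem}\label{lem_comp}
Suppose that $X$ is smooth. If $\sum c_ww$ is the class, on the smooth
fibres, of a line bundle on the whole family, then
$\sum c_w\rho(w)\in\Z$ for every arc.
\end{lem}

\begin{proof}
Make the sections rational on the arc, and let $k=v(t)$ for the
normalised valuation. The special fibre of the regular model is a cycle
of curves $X=X_0,X_1,\dots,X_{k-1}$, and $w$ meets $X_{k\rho(w)}$. The
number $\sum_i i\,(D\cdot X_i)$ is zero modulo $k$ when $D$ is vertical,
principal, or pulled back from the nodal model.
\end{proof}

\begin{lem}\label{lem_arc}
Let $1\leq b\leq N-2$. Suppose that $\theta_b$ vanishes at the origin,
but not identically on $t=0$, and that $\theta_{j}(0)\neq0$ for
$j\neq b$. There is a $\Gamma$-stable set $\Ae$ of $2N$ Weierstrass
sections of order $q$ which forms the rings $b$ and $b+1$ of the nearby
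ordinary nodes. Along any arc the other sections of order $q$ have
$\rho\in\frac1N\Z$. Moreover, with $\lambda=v(\theta_b)/v(t)$:
\begin{enumerate}
\item[(i)] If $\lambda<1/N$, then $N$ points of $\Ae$ have
$\rho=(b+\lambda)/N$, and $N$ have $\rho=(b+1-\lambda)/N$.
\item[(ii)] Suppose that $2b<N-1$ and that
$\gamma=\gamma_{\{-b,\dots,a-1,a+1\}}$ is a unit. If
$b/(N-1)<\lambda<(b+1)/(N+1)$, then $N-1$ points of $\Ae$ have
$\rho=b/(N-1)$, one has $\rho=\lambda$, and $N$ have
$\rho=(b+1-\lambda)/N$.
\end{enumerate}
\end{lem}

\begin{proof}
For $j\neq b$ the term $\theta_jm_j$ dominates $F$ in the range
$j/N<\rho<(j+1)/N$, and in particular on the circle
$|x|=|t|^{(j+1/2)/N}$. Let $\Ae$ be the set of zeros between the circles
$j=b-1$ and $j=b+1$. The first assertions follow.

Put $u=t^{b+1}/x^N$ and $u'=x^N/t^b$. Replacing an element of $I_b$ by
an integer outside $I_b$ multiplies the monomial by a nonempty product
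of the quantities $x,y,u,u'$. Hence
$$
F/m_b=\theta_b+\gamma x+\gamma'y+\theta_{b+1}u+\theta_{b-1}u'
+(\mbox{degree $\geq2$ in } x,y,u,u').
$$
For $b/N<\rho<(b+1)/N$ these four quantities have positive weight. On
this interval the valuation polygon of $F/m_b$ is therefore
$\min(N\rho-b,\,\lambda,\,b+1-N\rho)$ in case (i). In case (ii) we have
$\rho<1/2$, and it is $\min(N\rho-b,\,\rho,\,\lambda,\,b+1-N\rho)$. The
zeros are counted by the changes of slope.
\end{proof}

\section{The generic trigonal curve.}

We use a very ample linear system $\Pi$ on a surface $\FF$. For $g=3$ it
is the system of plane quartics. For even $g$ it is the system of
bidegree $(3,g/2+1)$ on $\PP^1\times\PP^1$. For odd $g\geq5$ it is
$|3E_0+\frac{g+5}2f|$ on $\FF_1$, where $E_0$ is the $(-1)$-curve and
$f$ is a fibre. In each case $\Pi$ dominates $\Te_g$. For $g\geq4$ a
ruling cuts out a pencil $H$ of degree three, and the general triple
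cover of genus $g$ arises in this way. For $g=3$ we put $H=0$.

Let $C$ be the geometric generic member of $\Pi$, and let $G$ be the
absolute Galois group of $\C(\Pi)$. We call a divisor on $C$
\emph{tautological} if it is supported on the Weierstrass points of
order at most $q$ and its class lies in $\Z K+\Z H$. The tautological
divisors form a $G$-module. The universal curve
$\Ce\subset\Pi\times\FF$ is a projective bundle over $\FF$. So it is
smooth, and the Picard group of its generic fibre is generated by $K$
and $H$. In particular the sum of any $G$-orbit of Weierstrass points of
order at most $q$ is tautological.

\begin{prop}\label{prop_key}
The coefficients of a tautological divisor are constant on $\We_q$. The
set $\We_q$ is a single $G$-orbit, of points of weight one.
\end{prop}

For $g=3$ and $q=1$ the second statement is classical~\cite{Harris}. The
first follows from~\cite{GKR}, since $D\sim iK$ implies that $6D-iW_1$
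is principal. The next case can be done with incidence varieties, as
in~\cite{Harris}, and the Galois module argument of~\cite{GKR}.

\begin{proof}[Proof for $g=3$, $q=2$]
No difference of two distinct points of $C$ is torsion. Otherwise $C$
would have a map to $\PP^1$ with two totally ramified fibres and at most
six other branch points, and so at most five moduli.

At a flex the orders of $|2K|$ are $0,1,2,3,4,6$, so the weight is one.
At a point of $\We_2$ a smooth conic has contact at least six with $C$.
Pointed smooth conics form an irreducible variety of dimension six, and
contact $k\leq7$ imposes $k$ independent linear conditions on a quartic.
Thus $\We_2$ is one orbit of $108-24=84$ points of weight one. It is
therefore disjoint from the $56$ points of contact of the bitangents.

Suppose that $6w+6w'\sim3K$ for distinct $w,w'\in\We_2$. By the first
paragraph $w$ determines $w'$. So such pairs give a $G$-stable set of at
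most $42$ classes $2w+2w'-K$, all of order three. This is impossible,
because $G$ is transitive on the $728$ points of order three. Hence
$h^1(4K-6w-6w')=0$, and the two pointed conics impose twelve independent
conditions on quartics. The triples $(C,w,w')$ thus lie in a projective
bundle over an irreducible variety, and $G$ is doubly transitive on
$\We_2$.

The degree zero part of $\Q^{\We_2}$ is then a simple $G$-module, which
occurs only once in $\Q^{\We_1\cup\We_2}$. If a tautological divisor
were not constant on $\We_2$, the span of its conjugates would contain
this module, and all the differences $w-w'$ would be torsion.
\end{proof}

In the next three sections we exclude these two cases, so that $N\geq4$,
and we prove Proposition~\ref{prop_key} by induction on $g$.

\section{Special triple covers of $\PP^1$.}

\begin{lem}\label{lem_cover}
(a) On a general triple cover of genus $h$, no Weierstrass point of
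order $q$ is ramified, and no two lie in the same fibre.

(b) Some smooth triple cover of genus $h$ has a simple ramification
point $R$ which has weight one for $|qK|$ and is not a Weierstrass point
of lower order.
\end{lem}

\begin{proof}
Suppose first that $h\geq3$. Let $Y$ be hyperelliptic of genus $h-1$,
let $p\in Y$ be general, and let $\bar p$ be its conjugate. Attach an
elliptic curve $E$ to $Y$ by identifying $0$ with $p$. Choose $r\in E$
with $2r\neq0$, and map $E$ to a line by the quotient by $z\mapsto2r-z$.
Map $Y$ to a second line by its hyperelliptic pencil. Attach rational
curves at $\bar p$ and at $2r$, mapping isomorphically to the first and
the second line respectively. We obtain an admissible triple
cover~\cite{HM}, unramified over the node and simply ramified at $r$.
Its deformation space is smooth, and the singular covers form a smooth
divisor.

Consider the limit series~\cite{EH86} of $|qK|$ in any smoothing of
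$E\cup Y$. It has degree $e=q(2h-2)$. Its $Y$-aspect lies in
$H^0(qK_Y+2qp)$, where the vanishing orders at $p$ are at most
$2q+N_q(h-1)-1=M$. The $E$-aspect is therefore $(e-M)(0)+|M(0)|$. So the
limit of $W_q$ on $E-\{0\}$ is the reduced divisor $E[M]-\{0\}$. The
same holds for each order $q'<q$, with $N_{q'}(h)<M$ in place of $M$.

For (b), take $r$ of exact order $M$. Since the above limit is the same
for all smoothings, the closure of $W_q$ is, near $r$, a section over
the deformation space. It agrees with the ramification section at the
origin. It does not do so on the whole boundary, where $r$ can move. The
hypersurface on which the two agree thus contains smooth covers, and
those near the origin satisfy (b).

For (a) with $h\geq4$, the induction hypothesis says that $\We_q$ is one
orbit. So it is enough to find one Weierstrass point which is unramified
and alone in its fibre. Take $r$ of infinite order. The fibre through
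the Weierstrass point tending to $w\in E[M]-\{0\}$ tends to
$\{w,2r-w,\bar p\}$ on the stable curve, and $2r-w$ is not a limit of
Weierstrass points. If each of these $M^2-1$ fibres contained a second
Weierstrass point, the $Y$-aspect would have weight at least $M^2-1$ at
$\bar p$. By (\ref{weight}) this weight is at most
$M(e-M+1)\leq M(M-1)$.

For $h=2$ or $3$, part (a) follows by fixing the curve and moving the
pencil, which is a general class of degree three, or the projection of a
quartic from a general point of itself.

It remains to prove (b) for $h=2$, where $M=2q-1\geq5$. Take the
rational curve with a cusp at $z=0$ and with $z=i$ identified with
$z=-i$. The sections of $\omega^q$ are the polynomials $f$ of degree at
most $M+1$ with $f'(0)=0$ and $f(i)=f(-i)$. Let $r>0$. A section
vanishing to order at least $M$ at $r$ is a multiple of $(z-r)^M(Mz+r)$.
This polynomial is a section exactly when $(1+ir)^M(M-ir)$ is real, that
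is, when
$$
\varphi_M(r)=M\arctan r-\arctan(r/M)\in\pi\Z .
$$
As $M\geq5$, we can choose $r$ with $\varphi_M(r)=\pi$. Then
$0<\varphi_{M'}(r)<\pi$ for $1<M'<M$, and $H^0(\omega)$ is spanned by
$1$ and $z^2$. So $r$ is not a Weierstrass point of lower order. Since
$(1+ir)(M-ir)$ is not real, neither is $(1+ir)^{M-1}$, and so
$z^2(z-r)^{M-1}$ is not a section. The two conditions on $f$ are thus
independent on the multiples of $(z-r)^{M-1}$, and $r$ has weight one.
These properties persist at a point $R$ of a nearby smooth curve, and we
take the pencil $|2R+R'|$ with $R'$ general.
\end{proof}

By a \emph{nodal cover} we mean the curve of arithmetic genus $g$
obtained from a smooth triple cover $\phi:X\to\PP^1$ of genus $h$ by
identifying two distinct unramified points $P,Q$ of a fibre. The
quadruples $(X,\phi,P,Q)$ form an irreducible family, since the Hurwitz
space is irreducible and a general cover has group $S_3$. The
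deformation space $\Sigma$ of a nodal cover is smooth. Its coordinates
are those of $(X,\phi,P,Q)$ together with $t$, the map being $x+y$ on
$xy=t$. Its generic fibre is a generic triple cover.

\begin{lem}\label{lem_special}
For $1\leq b\leq(N-1)/2$ there is a nodal cover which satisfies the
hypotheses of Lemma~\ref{lem_arc} and is ordinary for every order less
than $q$. If $2b<N-1$, we may also assume that $\gamma$ is a unit and
that $\theta_b,t$ are part of a system of coordinates on $\Sigma$. In
particular the general nodal cover is ordinary.
\end{lem}

\begin{proof}
Let $\mu$ parametrise the deformations of the cover of
Lemma~\ref{lem_cover}(b). Choose a coordinate $z$ near $R$ in which
$\phi$ is $z^2$ up to translation, and take for $P,Q$ the points
$z=\pm s$. The space $H^0(L-P-Q)$ has a basis $f_1,\dots,f_{N-1}$
depending holomorphically on $(\mu,s^2)$. The function
$$
\Psi(\mu,s^2;z_1,\dots,z_{N-1})=
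\det\big(f_k(z_j)\big)\Big/\prod_{i<j}(z_j-z_i)
$$
is holomorphic, and symmetric in the $z_j$. At $\mu=s=0$ its restriction
to the diagonal is a constant multiple of the Wronskian of
$|qK+(2q-2)R|$. This series has weight one at $R$: its orders are
$0,\dots,2q-3$, followed by those of $|qK|$ increased by $2q-2$. The
linear part of $\Psi(0,0;\cdot)$ is thus $c\sum z_j$ with $c\neq0$.

Let $\Psi_b(\mu,s)$ be the result of putting $a$ of the $z_j$ equal to
$s$ and $b$ of them equal to $-s$. For $s\neq0$ it is a unit multiple of
$\theta_b|_{t=0}$. We have $\partial_s\Psi_b(0,0)=c(a-b)$, while
$\Psi_b(\mu,0)$ is independent of $b$. Hence $\Psi_b-\Psi_j$ is $s$
times a unit for $j\neq b$. Moreover $\Psi_b(\mu,0)$ vanishes at
$\mu=0$, but not identically, by Lemma~\ref{lem_cover}(a). So $\Psi_b$
has zeros with $s\neq0$ arbitrarily near the origin. No other $\Psi_j$
vanishes at such a zero, and $\partial_s\Psi_b\neq0$ there if $a\neq b$.

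By (\ref{theta}) and semicontinuity from $P=Q=R$, these nodal covers are
ordinary for the lower orders. As $R$ has weight one, semicontinuity
also gives
$$
h^0\big(L-aP-(b+1)Q\big)\leq1,\qquad h^0\big(L-(a+2)P-(b+1)Q\big)=0 .
$$
Since $\theta_b$ vanishes, the sections whose coefficients of
$e_{-b},\dots,e_{a-1}$ are zero are the multiples of one section, of
order exactly $a+1$ at $P$. Hence $\gamma$ is a unit.
\end{proof}

\section{The Weierstrass points near a node.}

\begin{prop}\label{prop_inner}
The coefficients of a tautological divisor are constant on the $N(N-1)$
Weierstrass points of order $q$ which tend to the node of an ordinary
nodal cover.
\end{prop}

\begin{proof}
Consider the assertion that all tautological divisors are constant on
the union of the rings $b$ and $b+1$. It is invariant under Galois
conjugation, and the rings are locally constant on the connected family
of ordinary nodal covers. So it suffices to prove constancy on the set
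$\Ae$ attached to the cover of Lemma~\ref{lem_special}.

Let $\sum c_ww$ be tautological. Outside $\Ae$, all Weierstrass sections
of order at most $q$ have $\rho\in\frac1{N!}\Z$. Since $K$ and $H$
extend to the family, Lemma~\ref{lem_comp} gives
\begin{equation}\label{integral}
\sum_{w\in\Ae}c_w\rho(w)\in\tfrac1{N!}\Z
\qquad\mbox{for every arc.}
\end{equation}

Suppose that $2b<N-1$. We claim that $\Gamma$ is transitive on $\Ae$.
For an orbit $O$, the function $\prod_{w\in O}x(w)$ on $\Sigma$ divides
a power of $t$, so that $\sum_{w\in O}\rho(w)\in\Z$. Take an arc with
parameter $\sigma$ on which $\theta_b=\sigma$ and $t=\sigma^{2N}$. By
Lemma~\ref{lem_arc}(i), $N$ of the $x(w)$ have order $2b+1/N$ in
$\sigma$, and $N$ have order $2b+2-1/N$. The monodromy of the arc
permutes each of these two sets cyclically. On neither set is the sum of
the $\rho(w)$ an integer, and the claim follows.

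Now take an arc as in Lemma~\ref{lem_arc}(ii) for which the denominator
of $\lambda$ is a large prime $\ell$. Let $w_0$ be the point with
$\rho=\lambda$, and let $\Ae'$ be the set of $N$ points with
$\rho=(b+1-\lambda)/N$. By (\ref{integral}), $\ell$ divides
$Nc_{w_0}-\sum_{\Ae'}c_w$. If $\ell$ is large in terms of $N$ and
$\max|c_w|$, it follows that
$$
c_{w_0}=\frac1N\sum_{w\in\Ae'}c_w .
$$
The same applies to all conjugates of the divisor under $\Gamma$. So the
value of $c$ at each point of $\Ae$ is the mean of its values at $N$
other points of $\Ae$. The maximum and the minimum of $c$ on $\Ae$ are
therefore each attained at least $N+1$ times. Since $|\Ae|=2N$, they are
equal.

Thus tautological divisors are constant on the union of the rings
$1,\dots,\lfloor N/2\rfloor$. Exchanging $P$ and $Q$, they are constant
on the union of the rings $\lceil N/2\rceil,\dots,N-1$. This concludes
the proof if $N$ is even.

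If $N$ is odd, take $b=(N-1)/2$. We know that $c$ takes a value $\alpha$
at $N$ points of $\Ae$, and a value $\beta$ at the other $N$. Choose a
curve germ in $t=0$ on which $\theta_b$ has finite order, and add
$t=\sigma^\ell$ for a large prime $\ell$. By Lemma~\ref{lem_arc}(i) and
(\ref{integral}), $\Ae$ splits into two sets of $N$ points on which $c$
has the same sum. Hence $(2j-N)(\alpha-\beta)=0$ for some integer $j$,
and $\alpha=\beta$.
\end{proof}

\section{The remaining Weierstrass points.}

Let $S\subset\Ce$ be the variety of pairs $(C',o)$ with $C'\in\Pi$
singular at $o$. It is a projective bundle over $\FF$. We use two
standard properties of the systems $\Pi$. They are $2$-jet ample, having
degree at least two on every torus-invariant curve. Outside a subset of
codimension two in $S$, the curve $C'$ is integral, and its
singularities are one node, two nodes, or one ordinary cusp.

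For such a pair let $X$ be the normalisation of $C'$ at $o$, and let
$P,Q$ be the points above $o$, with $P=Q$ for a cusp. Let $S^\circ$ be
the open set of these pairs for which $P$ and $Q$ are not both
Weierstrass points of order $q$ of $X$.

The complement of $S^\circ$ has codimension at least two. Indeed, for
$g\geq4$ we have $\dim S-\dim\Aut(\FF)=2g$, and $(X,\phi,P,Q)$
determines $(C',o)$ up to $\Aut(\FF)$. The points $P,Q$ lie in one
fibre, and $P$ is ramified if $P=Q$. If both are Weierstrass points,
then $(X,\phi)$ is nodal or fails Lemma~\ref{lem_cover}(a). Such covers
have at most $2h=2g-2$ moduli, and each leaves finitely many choices for
$P,Q$. For $g=3$ we have $\dim S-\dim\Aut(\FF)=5$, while $X$ has at most
three moduli.

Let $\widetilde\Pi$ be the normalisation of $\Pi$ in the splitting field
of $\We_q$. Over the integral curves each $w\in\We_q$ extends to a
section, because $W_q$ is finite there. Let $\widetilde S$ be an
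irreducible component of $S^\circ\times_\Pi\widetilde\Pi$ dominating
$S^\circ$.

\begin{lem}\label{lem_meet}
Every $w\in\We_q$ passes through $o$ at some point of $\widetilde S$.
\end{lem}

\begin{proof}
We may assume that $w\neq o$ generically. Let $\Omega\subset S\times\FF$
be the closure of the image of $\widetilde S$ under $w$. As
$\widetilde S$ is finite over $S^\circ$, it suffices to find a point
$(C',o,o)\in\Omega$ with $(C',o)\in S^\circ$.

Fix a general $o\in\FF$. Let $\Pi_o$ be the system of curves singular at
$o$, and let $\FF'$ be the blow-up at $o$, with exceptional curve
$E_1$. After removing $2E_1$, the system $\Pi_o$ has no base point on
$\FF'$. Its universal curve $\Ce'$ is therefore a projective bundle over
$\FF'$. A component of the fibre of $\Omega$ over $o$ lifts to an
irreducible divisor $\Omega'\subset\Ce'$. The image of $\Omega'$ in
$\FF'$ is closed, of positive dimension, and stable under the identity
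component of $\Aut(\FF,o)$. So either it meets $E_1$, or $\FF=\FF_1$ and
it is $E_0$.

In the first case $\Omega'$ meets $\Ce'|_{E_1}$ in a set of dimension
$\dim\Pi_o-1$. The map $\Ce'|_{E_1}\to\Pi_o$ is finite except over the
curves with a triple point at $o$, whose preimage has dimension
$\dim\Pi_o-2$. The intersection thus maps onto a divisor of $\Pi_o$, and
this divisor meets $S^\circ$.

In the second case, consider the triples $(C',o,z)$ with
$(C',o)\in S^\circ$ and $z\in C'\cap E_0$. They form a finite flat cover
of $S^\circ$, which is irreducible over the open set $o\notin E_0$, and
hence irreducible. So it coincides with $\Omega$ over $S^\circ$. The
divisor $o\in E_0$ of $S$ meets $S^\circ$, and provides the required
point.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_key}]
Call two points of $\We_q$ equivalent if every tautological divisor has
the same coefficient at both. The group $G$ permutes the classes. Let
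$\Ie$ be the set of the $N(N-1)$ sections passing through $o$ at the
generic point of $\widetilde S$. By Proposition~\ref{prop_inner} it lies
in one class $\Be$. It suffices to show that $\Be=\We_q$, because orbit
sums are tautological and the points of $\Ie$ have weight one.

Suppose that $w\notin\Be$. Choose a point of $\widetilde S$ as in
Lemma~\ref{lem_meet}, above $(C',o)$, and let $\Je\supset\Ie\cup\{w\}$
be the set of sections passing through $o$ there. In each of the two
cases below we check that
\begin{equation}\label{half}
|\Je|<2N(N-1).
\end{equation}
Granting this, any $\sigma\in G$ which fixes the corresponding point of
$\widetilde\Pi$ preserves $\Je$. So $\sigma\Ie$ meets $\Ie$, and
$\sigma\Be=\Be$. The sets $\Je\cap\Be$ and $\Je-\Be$ therefore
correspond to complementary unions of analytic branches of $W_q$ at
$(C',o)$. Since $\Ce$ is smooth, the Wronskian factors accordingly as
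$F=F_1F_2$. The factor $F_2$ vanishes at $(C',o)$, but not identically
on the germ of $S$, since $\Ie\subset\Be$. We show that this is
impossible.

\smallskip\noindent{\it The case of a node.}
By (\ref{weight}), each weight in (\ref{mult}) is at most
$(N-1)(2hq-N)$. If $q\geq2$, then $2hq-N=h<N/2$. If $q=1$, then
$2hq-N<N$, and one of the two weights is zero by the definition of
$S^\circ$. This proves (\ref{half}).

The germ of $S$ in $\Ce$ is $x=y=0$. Expand $F,F_1,F_2$ as power series
in $x,y$ whose coefficients are functions on $S$. The vertices of the
Newton polygon of $F$ are the $m_b$, with coefficients $\theta_b|_S$.
The constant term $F_2|_S$ is not zero. So $F_1$ has the same Newton
polygon as $F$, and $F_2|_S$ divides every $\theta_b|_S$. Thus all the
$\theta_b$ vanish at $(C',o)$. By (\ref{theta}), both $P$ and $Q$ are
Weierstrass points of order $q$, contrary to the definition of
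$S^\circ$.

\smallskip\noindent{\it The case of a cusp.}
Near $o$ the family is $y^2=x^3+Ax+B$, where $A,B$ are part of a system
of coordinates on $\Pi$. Set the other coordinates to zero, so that
$x,y,A$ are coordinates on the total space. Give $x,y,A,B$ the weights
$2,3,4,6$. As $P$ is not a Weierstrass point of order $q$ of $X$, the
sections of $\omega^q$ have orders $0,2,3,\dots,N$ at the cusp.
Expanding in the monomials $x^i,x^iy$, with coefficients depending on
$A,B$, we can choose a basis whose initial forms are the first $N$ of
$1,x,y,x^2,xy,\dots$. The initial form of $F$ is then, up to a constant,
their Wronskian $\psi_N$ for the invariant derivation. This is the
division polynomial. It cuts out the nonzero $N$-torsion points on the
smooth part of each cubic, and it has multiplicity $N^2-1$ at the cusp.
This proves (\ref{half}).

The initial form of $F_2$ is a nonconstant factor of $\psi_N$. The
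monodromy of the cubics is ${\rm SL}_2(\Z)$, so each irreducible factor
of $\psi_N$ cuts out the points of some exact order $k>1$. A nodal cubic
has fewer smooth points of order $k$ than an elliptic curve. Hence every
such factor vanishes at its node. Now $\psi_N$ has multiplicity
$(N^2-1)-(N-1)=N(N-1)$ on this cubic at the node, so the initial form of
$F_1$ has smaller multiplicity there. By rescaling and semicontinuity,
$F_1$ has multiplicity less than $N(N-1)$ at a general node near
$(C',o)$. This contradicts $\Ie\subset\Be$.
\end{proof}

\section{Proof of the main theorems.}

\begin{proof}[Proof of Theorem~\ref{Main}]
Suppose first that $Z=\Te_g$. By Proposition~\ref{prop_key} the $\We_q$
are orbits of the distinct sizes $n_q$, so they are disjoint. A
principal divisor supported on $\We_1\cup\dots\cup\We_m$ is tautological
for the order $m$, hence constant on $\We_m$. After subtracting a
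multiple of the sum of $\We_m$, it is tautological for the order $m-1$.
By descending induction it is constant on every $\We_q$. Conversely, the
sum of $\We_q$ is equivalent to an integral multiple of $K$, so every
combination of degree zero of these sums is principal. These
combinations form a saturated subgroup of rank $m-1$ in a free group of
rank $\sum n_q-1$, and the quotient is $\Z^{r_m}$.

The generic curve of a larger $Z$ specialises to that of $\Te_g$. The
divisors $W_q$ specialise as well, so the Weierstrass points of the two
curves correspond bijectively. Principal divisors remain principal under
specialisation, and the theorem follows.
\end{proof}

We now state the results needed for Theorem~\ref{Open}. Let $A\to T$ be
an abelian scheme over a smooth quasi-projective variety over $\Qb$,
with all its geometric endomorphisms defined over $T$. Let $V\subset A$
be an irreducible subvariety of positive dimension over $\Qb$, dominating
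$T$ and contained in no proper subgroup scheme. For an abelian subscheme
$B$, let $g_B$ be its relative dimension. Let $d_B$ be the dimension of
the image of $V$ under the quotient map to $A/B$ followed by the modular
map to the universal abelian variety.

Gao~\cite[Definition~1.6]{Gao} defines a degeneracy locus
$V^{\rm deg}(t)$ for each integer $t$. It contains every irreducible
$Y\subset V$ of positive dimension which lies in a flat subgroup scheme
of relative dimension less than $\dim Y+t$.
\begin{enumerate}
\item[(A)] The set $V^{\rm deg}(t)$ is Zariski closed. It is different
from $V$ if $\dim V-d_B\leq\max(0,g_B-t)$ for all $B$
(\cite[Theorems 1.8 and 8.1]{Gao}; see \cite[\S1.4]{Ge} for this form).
\item[(B)] If $V^{\rm deg}(t)\neq V$, the points of $V(\Qb)$ lying in
flat subgroup schemes of relative dimension less than $t$ are not
Zariski dense in $V$ (\cite{BCGT}, which builds on the height bound
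of~\cite{Ge}).
\item[(C)] If $d_B\geq g_A-g_B$ for all $B$, the Betti map of $V$ has
generic rank $2g_A$ (\cite[Theorem~1.1]{Gao}).
\end{enumerate}
The recent preprint~\cite{BCGT} is needed only for curves with
$\tau(C)=0$.

\begin{proof}[Proof of Theorem~\ref{Open}]
Choose a smooth irreducible $T$ over $\Qb$, finite over an open subset
of $Z$, which carries a universal curve with level structure on which
the Weierstrass points of order at most $m$ are disjoint sections. Let
$J$ be its Jacobian and put $n=r_m$. Let $\nu_1,\dots,\nu_n$ be a basis
of the generic group $\Lambda_m$, and let $V\subset J^n$ be the image of
$\nu=(\nu_1,\dots,\nu_n)$.

The variety $Z$ contains the hyperelliptic locus, so the geometric
generic fibre of $J$ has endomorphism ring $\Z$ (see~\cite{Zarhin}). By
Theorem~\ref{Main}, $V$ lies in no proper subgroup scheme. If
$B\neq J^n$, then $J^n/B$ is isogenous to a positive power of $J$, and
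$d_B=d$ by Torelli's theorem. Hence (A) applies with $t=ng-d$.

Let $s\in T(\C)$ have transcendence degree $\tau$, and suppose that the
$\nu_i(s)$ satisfy $k$ independent relations, with $kg>d-\tau$. The
Zariski closure $Y$ of $\nu(s)$ over $\Qb$ has dimension $\tau$. It lies
in the kernel of a surjection $J^n\to J^k$, which is flat of relative
dimension $(n-k)g<\tau+t$. If $\tau>0$, then $Y\subset V^{\rm deg}(t)$.
If $\tau=0$, then (B) applies. So all such $s$ lie in one proper closed
subset of $T$. Removing its image gives $U$.

For the last statement put $k=\lfloor(d-\tau)/g\rfloor$. In an
irreducible variety over $\Qb$ of dimension at least $\tau$, the complex
points of transcendence degree $\tau$ are dense. This settles the case
$k=0$. If $k>0$, we apply (C) to $(\nu_1,\dots,\nu_k)$, as we may since
$kg\leq d$. Its Betti map is a submersion on a dense open set, so the
points where $\nu_1,\dots,\nu_k$ are all torsion are dense in $T(\C)$.
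Each lies on a subvariety over $\Qb$, of dimension at least
$d-kg\geq\tau$, along which these sections are torsion. Its points of
transcendence degree $\tau$ above $U$ have rank exactly $n-k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Rational}]
The space $\Pi$ is a projective space over $\Q$. As in~\cite{GKR}, take
the Weil restriction of the generic Jacobian from the splitting field of
$\We_1\cup\dots\cup\We_m$ to $\Q(\Pi)$. By the theorems of Hilbert and
N\'eron~\cite{Serre}, outside a thin subset of $\Pi(\Q)$ the splitting
field specialises to a field, and $\Lambda_m$ specialises injectively.
The complement of a thin set is Zariski dense, which gives the first
statement.

Outside a further thin set, the image of the Galois group on the
$2$-adic Tate module is the generic one~\cite[\S10.6]{Serre}. The
geometric endomorphism ring of the Jacobian is then $\Z$, by Faltings'
theorem. Take a line over $\Q$ through such a point, along which the
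moduli vary. Its generic member has $\Lambda_m\cong\Z^{r_m}$ and
endomorphism ring $\Z$. The preceding proof applies to it with $d=1<g$,
and shows that only finitely many members acquire a new relation. Over a
curve this finiteness is due to Barroero and Capuano~\cite{BC}.
\end{proof}

An exceptional closed set cannot be avoided in Theorem~\ref{Open}, since
a very general hyperelliptic curve has $\tau=2g-1$ and finite
$\Lambda_1$. Our proof does not describe this set. The exceptional sets
in Corollary~\ref{Rational} depend on $m$, and we do not know whether a
single curve over $\Qb$ satisfies the conclusion of Theorem~\ref{Main}
in all orders at once.

\end{document}
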